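\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\E}{\mathbb E}
\newcommand{\sfC}{\mathsf C}
\newcommand{\sfQ}{\mathsf Q}
\newcommand{\sfK}{\mathsf K}

\title{Without edges and cusps: A short proof of the signed-measure representation of high-dimensional prediction risk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
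\maketitle

\begin{abstract}
Stark, K\"ostenberger and D\"ornemann recently expressed the asymptotic prediction risk of every continuous spectral filter through an explicit finite signed measure. The hard part of their theorem is the finiteness of this measure, which they obtain from a local study of the edges and cusps of the Marchenko--Pastur law. We replace this study by two elementary inequalities: a H\"older estimate valid for every population spectrum, and Harnack's inequality. The resulting proof is short, and it shows that two of their three regularity assumptions can be dropped. We also prove the required resolvent limits, so that the argument is self-contained.
\end{abstract}

\section{Introduction}

In high-dimensional regression, the bias of a spectral estimator depends on how the population covariance couples pairs of sample eigenvectors. Green and Romanov \cite{GR} encoded this coupling in a signed measure on the plane. Stark, K\"ostenberger and D\"ornemann \cite{SKD} showed that these empirical measures can have unbounded total variation. Their main theorem, \cite[Theorem~5.2]{SKD}, states that the limiting risk is nevertheless represented by a finite signed measure $\sfK$.

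The measure $\sfK$ is built from a positive measure $\mu$ and a density $\rho$ with values in $[0,1]$. It is well defined and finite as soon as
\begin{equation}\label{eq:energy}
 \mathcal E\coloneqq\iint_{s\ne t}\frac{|\rho(s)-\rho(t)|}{|s-t|}\,d\mu(s)\,d\mu(t)<\infty .
\end{equation}
In \cite[Appendix~C]{SKD}, this is derived from H\"older continuity of $\rho$ on the positive limiting spectrum. That route requires the Silverstein--Choi description of the support, expansions at edges and cusps, a separate treatment of mass outside the support, and two assumptions that keep certain denominators away from zero.

\begin{question}
Can \eqref{eq:energy} be proved without examining the points at which the limiting density vanishes?
\end{question}

It can, because continuity of $\rho$ is not needed. Put $\omega=-1/v$, where $v$ is the companion Stieltjes transform. Harnack's inequality controls $\rho(s)-\rho(t)$ by the ratio $|\omega(s)-\omega(t)|/\im\omega(t)$. The denominator vanishes at edges and cusps, but it is cancelled exactly by the density against which we integrate in $t$. What remains is the integral of $|\omega(s)-\omega(t)|/|s-t|$, and $\omega$ is always locally $1/3$-H\"older.

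\paragraph*{Contribution}
\begin{enumerate}
\item In Sections~\ref{sec:holder}--\ref{sec:energy}, we prove \eqref{eq:energy} along these lines. This replaces Lemmas~C.2 and C.4--C.6 of \cite{SKD}.
\item We obtain all conclusions of \cite[Theorem~5.2]{SKD} without Assumptions~5.3 and~5.4 of that paper; see Theorem~\ref{thm:main}. In particular, irregular edges and critical spikes are allowed.
\item In Appendix~\ref{app}, we prove the one- and two-resolvent limits that \cite{SKD} imports from \cite{SD}. Only negative spectral parameters are needed, and one leave-one-out computation gives both limits.
\end{enumerate}

\paragraph*{Related work}
The theorem and the formula for $\sfK$ are due to \cite{SKD}. We also take from there the reduction to \eqref{eq:energy}, the passage from resolvents to continuous functions through bounded bilinear forms, and the truncation argument bounding the spectrum. Our computation of the Stieltjes transform of $\sfK$ is a shortened form of theirs. The limiting transform appears in \cite[Lemma~7]{GR} and, under the present moment conditions, in \cite[Theorem~3.2]{SD}. The idea of exchanging the population covariance for the sample covariance between two resolvents is that of \cite[Lemma~3.1]{SD}. We implement it in the standard way, by treating expectations and martingale fluctuations separately; cf.\ \cite{BS,LLC}. Analytic filters are studied by contour integration in \cite{Cheng}.

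Written in terms of $\omega$, the Marchenko--Pastur equation has the same form as the subordination equation for free convolution with a semicircle law. For that equation, regularity of order $1/3$ goes back to Biane \cite{Biane}; see also \cite[Lemma~22]{OV} and, for general Dyson equations, \cite{AEK}. Lemma~\ref{lem:holder} is an explicit version of this known estimate, proved by the usual stability argument. The new step is to combine it with the one-sided Harnack bound \eqref{eq:harnack}.

\section{Preliminaries}\label{sec:prelim}

We write $\mathbb C^+$ for the open upper half-plane, $\Omega=\mathbb C\setminus[0,\infty)$, and $r_z(s)=(s-z)^{-1}$. Stieltjes transforms of finite measures on the line and on the plane are denoted by
\[
 m_\lambda(z)=\int r_z\,d\lambda,\qquad
 m_{\sfK}(\zeta,\xi)=\int r_\zeta(s)r_\xi(t)\,d\sfK(s,t).
\]
The symbol $\|\cdot\|_2$ stands for the Euclidean or the operator norm, $\Rightarrow$ for weak convergence, and $c$ for constants that do not depend on $n$. We use two classical facts.
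\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} \emph{Stieltjes inversion.} If $\lambda$ is a finite positive measure on $\mathbb R$ and $\im m_\lambda$ extends continuously from $\mathbb C^+$ to an open set $V\subseteq\mathbb R$, then $\lambda$ has density $\pi^{-1}\im m_\lambda$ on $V$.
\item\label{F2} \emph{Density of resolvents.} If $\mathcal Z\subseteq\Omega$ has an accumulation point in $\Omega$, then the functions $r_z$, $z\in\mathcal Z$, span a dense subspace of $C([0,M];\mathbb C)$. Indeed, a complex measure on $[0,M]$ that annihilates them has zero Stieltjes transform by the identity theorem, and hence has no nonzero moment.
\end{enumerate}

Let $\gamma>0$, and let $H\neq\delta_0$ be a compactly supported probability measure on $[0,\infty)$. The companion Marchenko--Pastur law is the probability measure on $[0,\infty)$ whose Stieltjes transform $v$ satisfies $z=-1/v(z)+\gamma\int x\{1+xv(z)\}^{-1}dH(x)$ on $\mathbb C^+$; see \cite[Equation~(1.3)]{SC}. The function $\omega\coloneqq-1/v$ is holomorphic on $\Omega$ and maps each open half-plane $\pm\mathbb C^+$, as well as $(-\infty,0)$, into itself. By analytic continuation, for all $z\in\Omega$,
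\begin{equation}\label{eq:MP}
 z=\omega(z)+\gamma\int\frac{x\,\omega(z)}{\omega(z)-x}\,dH(x)
  =\omega(z)+\gamma\int x\,dH(x)-\int\frac{d\nu(x)}{x-\omega(z)},
\end{equation}
where $d\nu(x)\coloneqq\gamma x^2\,dH(x)$. We put $N\coloneqq\nu(\mathbb R)$.

\section{Prediction risk for continuous spectral filters}\label{sec:main}

We observe an $n\times p$ design $X=Z_n\Sigma_n^{1/2}$ and a response $y=X\beta_n^\star+\varepsilon$. The noise $\varepsilon$ is independent of $X$ and has i.i.d.\ centered entries of variance $\sigma^2\ge0$. With $S_n=X^\top X/n$, a filter $f\in C([0,\infty))$ defines the estimator $\hat\beta(f)=f(S_n)X^\top y/n$, whose excess prediction risk is
\[
 \mathrm R_{\Sigma_n}(\hat\beta(f))
 =\E\bigl[(\hat\beta(f)-\beta_n^\star)^\top\Sigma_n(\hat\beta(f)-\beta_n^\star)\bigm|X\bigr].
\]
The next two assumptions are Assumptions~5.1 and~5.2 of \cite{SKD}.

\begin{assumption}\label{ass:basic}
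All random variables live on one probability space, and:
\begin{enumerate}[label=(A\arabic*)]
\item $\gamma_n\coloneqq p/n\to\gamma\in(0,\infty)$.
\item For each $n$, the entries $z_{ij}$ of $Z_n$ are real and independent, with mean $0$ and variance $1$. Their eighth moments are bounded uniformly in $n,i,j$.
\item $\Sigma_n$ is deterministic and positive semidefinite, and $\Lambda\coloneqq\sup_n\|\Sigma_n\|_2<\infty$.
\item The empirical spectral distribution $H_n$ of $\Sigma_n$ satisfies $H_n\Rightarrow H\neq\delta_0$.
\item $\beta_n^\star\ne0$ is deterministic. With $u_n=\beta_n^\star/\|\beta_n^\star\|_2$, the probability measures $G_n$ defined by $\int g\,dG_n=u_n^\top g(\Sigma_n)u_n$ satisfy $G_n\Rightarrow G$.
\end{enumerate}
\end{assumption}

\begin{assumption}\label{ass:gap}
$\tau_-\coloneqq\inf(\supp(H)\setminus\{0\})>0$ and $\gamma[1-H(\{0\})]\neq1$.
\end{assumption}

Note that $H_n$, $G_n$, $H$ and $G$ are supported on $[0,\Lambda]$. Define positive measures $\sfC_n$, $\sfQ_n$ and a bilinear form $B_n$ by
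\begin{gather*}
 \int g\,d\sfC_n=u_n^\top\Sigma_n^{1/2}g(S_n)\Sigma_n^{1/2}u_n,\qquad
 \int g\,d\sfQ_n=\frac1p\tr\{\Sigma_ng(S_n)\},\\
 B_n(g,h)=u_n^\top g(S_n)\Sigma_nh(S_n)u_n .
\end{gather*}
Thus $B_n(g,h)$ is the integral of $g(s)h(t)$ against the empirical overlap measure of \cite{GR,SKD}. For $\zeta,\xi\in\Omega$, set
\[
 L(\zeta,\xi)\coloneqq\frac{1}{\zeta\xi\,v(\zeta)v(\xi)}\,\frac{v(\zeta)-v(\xi)}{\zeta-\xi}
 \int\frac{x\,dG(x)}{\{1+xv(\zeta)\}\{1+xv(\xi)\}},
\]
where the difference quotient is read as $v'(\zeta)$ if $\zeta=\xi$. The following proposition contains all the random matrix theory that we need. It is known from \cite{SD,SKD}, and we prove it in Appendix~\ref{app}.

\begin{proposition}\label{prop:rmt}
Let Assumption~\ref{ass:basic} hold.
\begin{enumerate}[label=(\alph*)]
\item There is a constant $M>0$ such that, almost surely, $\spec(S_n)\subseteq[0,M]$ for all large $n$.
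\item For any such $M$, there are deterministic finite positive measures $\sfC,\sfQ$ on $[0,M]$ with $\sfC_n\Rightarrow\sfC$ and $\sfQ_n\Rightarrow\sfQ$ almost surely. For $z\in\Omega$,
\begin{equation}\label{eq:CQ}
 m_{\sfC}(z)=-\frac1z\int\frac{x\,dG(x)}{1+xv(z)},\qquad
 1+\gamma m_{\sfQ}(z)=-\frac1{zv(z)}=\frac{\omega(z)}z .
\end{equation}
\item For distinct $\zeta,\xi<0$, we have $B_n(r_\zeta,r_\xi)\to L(\zeta,\xi)$ almost surely.
\end{enumerate}
\end{proposition}

Fix such an $M$. Following \cite{SKD}, let $\mu=\sfC+\sfQ$ and $\rho=d\sfC/d\mu$, and put
\[
 \kappa(s,t)=\frac{\rho(s)-\rho(t)}{s-t}\quad(s\ne t),\qquad \kappa(s,s)=0,\qquad
 \ell(s)=\int\kappa(s,t)\,d\mu(t).
\]
With $D(s)=(s,s)$ and $D_\#$ the pushforward, define
\begin{equation}\label{eq:K}
 \sfK\coloneqq\gamma\kappa\,(\mu\otimes\mu)+D_\#\bigl((\rho-\gamma\ell)\mu\bigr).
\end{equation}
Changing $\rho$ on a $\mu$-null set affects neither $\mathcal E=\|\kappa\|_{L^1(\mu\otimes\mu)}$ nor $\sfK$.

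\begin{theorem}\label{thm:main}
Let Assumptions~\ref{ass:basic} and~\ref{ass:gap} hold, and let $\|\beta_n^\star\|_2\to\tau>0$.
\begin{enumerate}
\item $\mathcal E<\infty$, and $\sfK$ is a finite signed Borel measure supported on $[0,M]^2$.
\item $m_{\sfK}(\zeta,\xi)=L(\zeta,\xi)$ for all $\zeta,\xi\in\Omega$.
\item Almost surely, for all $g,h\in C([0,M];\mathbb C)$,
\[
 B_n(g,h)\longrightarrow B(g,h)\coloneqq\int_{[0,M]^2}g(s)h(t)\,d\sfK(s,t).
\]
Moreover, $B$ is the only bounded bilinear form with $B(r_\zeta,r_\xi)=L(\zeta,\xi)$ for all $\zeta,\xi\in\mathbb C^+$.
\item Almost surely, for all $f\in C([0,\infty))$,
\[
 \mathrm R_{\Sigma_n}(\hat\beta(f))\longrightarrow
 \tau^2\int_{[0,M]^2}(1-sf(s))(1-tf(t))\,d\sfK(s,t)
 +\sigma^2\gamma\int_{[0,M]}sf(s)^2\,d\sfQ(s).
\]
\end{enumerate}
\end{theorem}

\begin{remark}[Comparison with \cite{SKD}]
Theorem~5.2 of \cite{SKD} requires in addition that the boundary value $\omega(s)$ avoid $\supp(H)$ and $\supp(G)$ at every positive point $s$ of the limiting spectrum where the density vanishes. This excludes, for example, a signal aligned with a critical spike: if $\gamma\ne1$, $H=\delta_1$ and $G=\delta_{1+\sqrt\gamma}$, then $\omega(s)=1+\sqrt\gamma$ at the edge $s=(1+\sqrt\gamma)^2$. Theorem~\ref{thm:main} covers this case. We keep Assumption~\ref{ass:gap}, which is used only in Lemma~\ref{lem:densities}(b).
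\end{remark}

\section{Proofs of the main results in Section~\ref{sec:main}}\label{sec:proofs}

Throughout this section, the assumptions of Theorem~\ref{thm:main} are in force.

\subsection{H\"older continuity of $\omega$}\label{sec:holder}

\begin{lemma}\label{lem:holder}
For all $z_1,z_2\in\mathbb C^+$,
\begin{equation}\label{eq:holder}
 |\omega(z_1)-\omega(z_2)|\le|z_1-z_2|+(2N|z_1-z_2|)^{1/3}.
\end{equation}
Hence $\omega$ extends continuously from $\mathbb C^+$ to $\mathbb C^+\cup\mathbb R$, and \eqref{eq:holder} holds there.
\end{lemma}

\begin{proof}
Write $\omega_j=\omega(z_j)$ and $\varphi_j(x)=(x-\omega_j)^{-1}$, and let $\|\cdot\|$ be the norm of $L^2(\nu)$. The imaginary part of \eqref{eq:MP} reads $\im z_j=(1-\|\varphi_j\|^2)\im\omega_j$, so $\|\varphi_j\|<1$. Put
\[
 J\coloneqq\int(\varphi_1-\varphi_2)\,d\nu=(\omega_1-\omega_2)\int\varphi_1\varphi_2\,d\nu .
\]
The Cauchy--Schwarz inequality, applied to each expression, gives $|J|^2\le N\|\varphi_1-\varphi_2\|^2$ and $|J|\le|\omega_1-\omega_2|$. Subtracting the two instances of \eqref{eq:MP}, we get
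\[
 z_1-z_2=\omega_1-\omega_2-J=(\omega_1-\omega_2)\Bigl(1-\int\varphi_1\varphi_2\,d\nu\Bigr).
\]
The last factor satisfies
\[
 2\re\Bigl(1-\int\varphi_1\varphi_2\,d\nu\Bigr)\ge\|\varphi_1-\overline{\varphi_2}\|^2\ge\|\varphi_1-\varphi_2\|^2 .
\]
Here the first step uses $\|\varphi_j\|<1$. The second holds pointwise, since $\varphi_1$ and $\varphi_2$ take values in $\mathbb C^+$. Therefore
\[
 |J|^3\le N|\omega_1-\omega_2|\,\|\varphi_1-\varphi_2\|^2\le2N|z_1-z_2|,
\]
and \eqref{eq:holder} follows from $\omega_1-\omega_2=z_1-z_2+J$.
\end{proof}

\subsection{The densities of $\sfQ$ and $\sfC$}

Define the open set $U\coloneqq\{s\in\mathbb R:\im\omega(s)>0\}$ and the continuous function
\[
 \psi(w)\coloneqq\gamma\int\frac{x^2}{|x-w|^2}\,dG(x),\qquad w\in\Omega .
\]

\begin{lemma}\label{lem:densities}
\begin{enumerate}[label=(\alph*)]
\item We have $U\subseteq(0,M)$ and
\[
 d\sfQ(t)=\frac{\im\omega(t)}{\pi\gamma t}\,dt\quad\text{on }(0,M],\qquad
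 d\sfC(t)=\psi(\omega(t))\,d\sfQ(t)\quad\text{on }U .
\]
\item There is $\delta>0$ with $U\subseteq[\delta,M]$. If $\sfQ(\{0\})>0$, then $\sfC((0,\delta'))=0$ for some $\delta'>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Up to real additive constants, the positive measures $t\,d\sfQ(t)$ and $t\,d\sfC(t)$ have Stieltjes transforms $zm_{\sfQ}(z)$ and $zm_{\sfC}(z)$. By \eqref{eq:CQ},
\[
 \gamma zm_{\sfQ}(z)=\omega(z)-z,\qquad
 \gamma zm_{\sfC}(z)=\gamma\int\Bigl(\frac{x^2}{x-\omega(z)}-x\Bigr)dG(x).
\]
The imaginary parts are $\im\omega(z)-\im z$ and $\psi(\omega(z))\im\omega(z)$. The first extends continuously to $\mathbb R$, and the second to the open set $V\coloneqq\{t\in\mathbb R:\omega(t)\in\Omega\}\supseteq U$. By \ref{F1},
\begin{equation}\label{eq:dens}
 \pi\gamma t\,d\sfQ(t)=\im\omega(t)\,dt\quad\text{on }\mathbb R,\qquad
 t\,d\sfC(t)=\psi(\omega(t))\,t\,d\sfQ(t)\quad\text{on }V .
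\end{equation}
Since $\sfQ$ is supported on $[0,M]$, the open set $U$ lies in $(0,M)$, and (a) follows.

(b) Let $s\in U$ and $w=\omega(s)$. By continuity, \eqref{eq:MP} holds at $z=s$. Taking imaginary parts before and after division by $w$ yields
\[
 1=\gamma\int\frac{x^2\,dH(x)}{|x-w|^2},\qquad
 \frac{s}{|w|^2}=\gamma\int\frac{x\,dH(x)}{|x-w|^2}\ge\frac1\Lambda ,
\]
where the inequality follows from the first identity. By Assumption~\ref{ass:gap}, the right-hand side of the first identity tends to $\gamma[1-H(\{0\})]\ne1$ as $w\to0$. Hence $|w|\ge w_0$ for a constant $w_0>0$, and so $s\ge\delta\coloneqq w_0^2/\Lambda$.

Finally, letting $z\to0$ along the imaginary axis in $\omega(z)=z+\gamma zm_{\sfQ}(z)$ gives $\omega(0)=-\gamma\sfQ(\{0\})$. If $\sfQ(\{0\})>0$, then $0\in V$, so $(0,\delta')\subseteq V$ for some $\delta'\in(0,\delta)$. By \eqref{eq:dens}, both $\sfQ$ and $\sfC$ vanish on this interval.
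\end{proof}

\subsection{Finiteness of $\mathcal E$}\label{sec:energy}

\begin{lemma}\label{lem:energy}
We have $\mathcal E<\infty$.
\end{lemma}

\begin{proof}
Write $\psi_s=\psi(\omega(s))$ for $s\in U$. By Lemma~\ref{lem:densities}(a), we may choose $\rho:[0,M]\to[0,1]$ with $\rho(s)=\psi_s/(1+\psi_s)$ on $U$ and $\rho=1$ on $(0,M]\setminus U$. For all $s,t$,
\begin{equation}\label{eq:trivial}
 \rho(s)-\rho(t)\le\rho(s)\{1-\rho(t)\}.
\end{equation}
We claim that, for $s\in[0,M]$ and $t\in U$,
\begin{equation}\label{eq:harnack}
 \rho(s)-\rho(t)\le2\eta\,\rho(s)\{1-\rho(t)\},\qquad\text{where}\quad
 \eta\coloneqq\frac{|\omega(s)-\omega(t)|}{\im\omega(t)} .
\end{equation}
If $\eta\ge1$, this follows from \eqref{eq:trivial}. If $\eta<1$, then $s\in U$, and for every real $x$,
\[
 |x-\omega(s)|\ge|x-\omega(t)|-\eta\im\omega(t)\ge(1-\eta)\,|x-\omega(t)| .
\]
Hence $\psi_t\ge(1-\eta)^2\psi_s\ge(1-2\eta)\psi_s$, which is a form of Harnack's inequality for the harmonic function $\psi(w)\im w$. Dividing $\psi_s-\psi_t\le2\eta\psi_s$ by $(1+\psi_s)(1+\psi_t)$ gives \eqref{eq:harnack}.

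By symmetry,
\[
 \mathcal E=2\iint_{\rho(s)>\rho(t)}\frac{\rho(s)-\rho(t)}{|s-t|}\,d\mu(s)\,d\mu(t).
\]
On the domain of integration $\rho(t)<1$, so either $t\in U$ or $t=0$. We apply \eqref{eq:harnack} in the first case and \eqref{eq:trivial} in the second. Since $\rho\,d\mu=d\sfC$, and $(1-\rho)\,d\mu=d\sfQ$ has density $\im\omega(t)/(\pi\gamma t)$ on $U$, the factor $\im\omega(t)$ cancels:
\[
 \mathcal E\le\frac4{\pi\gamma}\int_{[0,M]}\int_U\frac{|\omega(s)-\omega(t)|}{|s-t|}\,\frac{dt}t\,d\sfC(s)
 +2\,\sfQ(\{0\})\int_{(0,M]}\frac{d\sfC(s)}s .
\]
By Lemma~\ref{lem:densities}(b), the second term is finite; it is absent if $\sfQ(\{0\})=0$. By the same lemma and \eqref{eq:holder}, the inner integral in the first term is at most
\[
 \frac1\delta\int_0^M\bigl(1+(2N)^{1/3}|s-t|^{-2/3}\bigr)\,dt\le\frac{M+6(2NM)^{1/3}}\delta .
 \qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

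\begin{proof}[Proof of Theorem~\ref{thm:main}]
1. By Lemma~\ref{lem:energy} and Fubini's theorem, $\ell$ is defined $\mu$-almost everywhere and $\|\ell\|_{L^1(\mu)}\le\mathcal E$. Thus \eqref{eq:K} defines a signed measure on $[0,M]^2$ of total variation at most $\sfC([0,M])+2\gamma\mathcal E$.

2. By \eqref{eq:K},
\[
 m_{\sfK}(\zeta,\xi)=\int r_\zeta r_\xi\,d\sfC
 +\gamma\iint r_\zeta(s)\{r_\xi(t)-r_\xi(s)\}\,\kappa(s,t)\,d\mu(s)\,d\mu(t).
\]
We have $r_\xi(t)-r_\xi(s)=(s-t)r_\xi(s)r_\xi(t)$ and $(s-t)\kappa\,(\mu\otimes\mu)=\sfC\otimes\sfQ-\sfQ\otimes\sfC$. Therefore
\[
 m_{\sfK}(\zeta,\xi)=\{1+\gamma m_{\sfQ}(\xi)\}\int r_\zeta r_\xi\,d\sfC-\gamma m_{\sfC}(\xi)\int r_\zeta r_\xi\,d\sfQ .
\]
Using $(\zeta-\xi)r_\zeta r_\xi=r_\zeta-r_\xi$ and then \eqref{eq:CQ}, we obtain
\begin{align*}
 (\zeta-\xi)\,m_{\sfK}(\zeta,\xi)
 &=\{1+\gamma m_{\sfQ}(\xi)\}m_{\sfC}(\zeta)-\{1+\gamma m_{\sfQ}(\zeta)\}m_{\sfC}(\xi)\\
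 &=\frac1{\zeta\xi\,v(\zeta)v(\xi)}\int\Bigl(\frac{xv(\zeta)}{1+xv(\zeta)}-\frac{xv(\xi)}{1+xv(\xi)}\Bigr)dG(x)
 =(\zeta-\xi)\,L(\zeta,\xi).
\end{align*}
The case $\zeta=\xi$ follows by continuity.

3. Work on the event of probability one on which Proposition~\ref{prop:rmt}(a) and (b) hold, and on which (c) holds for all rational $\zeta\in(-2,-1)$ and $\xi\in(-1,0)$. By part~2 and \ref{F2}, $B_n(g,h)\to B(g,h)$ for $g$ and $h$ in two dense subspaces of $C([0,M];\mathbb C)$. The form $B$ is bounded, and $|B_n(g,h)|\le\Lambda\|g\|_\infty\|h\|_\infty$ once $\spec(S_n)\subseteq[0,M]$. Hence the convergence extends to all $g,h$. Uniqueness follows from \ref{F2} with $\mathcal Z=\mathbb C^+$.

4. Put $\phi(s)=1-sf(s)$. Then $\hat\beta(f)-\beta_n^\star=-\phi(S_n)\beta_n^\star+f(S_n)X^\top\varepsilon/n$, and so
\[
 \mathrm R_{\Sigma_n}(\hat\beta(f))=\|\beta_n^\star\|_2^2\,B_n(\phi,\phi)+\sigma^2\gamma_n\int sf(s)^2\,d\sfQ_n(s).
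\]
On the event fixed in part~3, the right-hand side has the asserted limit for every $f$.
\end{proof}

\appendix

\section{Proof of Proposition~\ref{prop:rmt}}\label{app}

We drop the index $n$ from $Z_n$, $S_n$ and $\Sigma_n$, and use three standard inequalities.
\begin{enumerate}[label=(I\arabic*)]
\item\label{I1} (Lata\l a \cite[Theorem~2]{Latala}.) If an $n\times p$ matrix $Z$ has independent centered entries with fourth moments at most $m^4$, then $\E\|Z\|_2\le c\,m(\sqrt n+\sqrt p)$ for a universal constant $c$.
\item\label{I2} (Convex concentration \cite[Theorem~6.10]{BLM}.) If $Y$ is a convex $1$-Lipschitz function of independent variables with values in $[-a,a]$, then $\mathbb P(Y>\E Y+t)\le\exp\{-t^2/(8a^2)\}$ for $t>0$.
\item\label{I3} (Burkholder \cite{Burkholder}, combined with Minkowski's inequality.) Martingale differences $Y_i$ satisfy $\|\sum_iY_i\|_{L^q}^2\le c_q\sum_i\|Y_i\|_{L^q}^2$ for $q\ge2$.
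\end{enumerate}

\subsection{Proof of part (a)}

Let $\widetilde Z$ have entries $z_{ij}\mathbf 1\{|z_{ij}|\le n^{2/5}\}$. The eighth-moment bound gives $\mathbb P(\widetilde Z\ne Z)\le cn^{-6/5}$ and $\E\sum_{i,j}(z_{ij}-\widetilde z_{ij})^2\le c$. Hence $\E\|\widetilde Z\|_2\le c\sqrt n$ by \ref{I1}. By \ref{I2}, $\|\widetilde Z\|_2$ exceeds its mean by more than $\sqrt n$ with probability at most $\exp(-n^{1/5}/8)$. The Borel--Cantelli lemma now shows that, almost surely, $\|S\|_2\le\Lambda\|Z\|_2^2/n\le c$ for all large $n$. \qed

\subsection{Lemma~\ref{lem:loo} and its proof}

Let $a_i^\top$ be the $i$th row of $X/\sqrt n$, so that $S=\sum_ia_ia_i^\top$. For fixed $\theta\ge0$, put
\begin{align*}
 T&=(I+\theta S)^{-1},& T_i&=\{I+\theta(S-a_ia_i^\top)\}^{-1},\\
 d_i&=1+\theta a_i^\top T_ia_i,& e&=1+\frac\theta n\,\E\tr(\Sigma T).
\end{align*}
Primes denote the same objects for a second parameter $\theta'\ge0$, and constants may depend on $\theta$ and $\theta'$. We have $0\preceq T\preceq T_i\preceq I$, $d_i\ge1$ and $1\le e\le c$. The Sherman--Morrison formula gives
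\begin{equation}\label{eq:SM}
 Ta_i=\frac{T_ia_i}{d_i},\qquad W_i\coloneqq T_i-T=\frac{\theta\,T_ia_ia_i^\top T_i}{d_i}.
\end{equation}
If a vector $b$ and a matrix $A$ are independent of $a_i$ and have norm at most one, then
\begin{equation}\label{eq:moments}
 \|b^\top a_i\|_{L^8}\le cn^{-1/2},\qquad
 \|a_i^\top Aa_i-n^{-1}\tr(\Sigma A)\|_{L^2}\le cn^{-1/2}.
\end{equation}
The first bound follows from \ref{I3}, and the second from expanding the variance.

\begin{lemma}\label{lem:loo}
Let $u,u'$ be deterministic vectors and $A$ a deterministic matrix, all of norm at most one. Put $\Phi=u^\top TAT'u'$ and $\Phi_i=u^\top T_iAT_i'u'$. Then, uniformly in $u,u',A$ and $i$,
\begin{equation}\label{eq:conc}
 \|\Phi-\Phi_i\|_{L^4}\le cn^{-1},\qquad\|\Phi-\E\Phi\|_{L^4}\le cn^{-1/2}.
\end{equation}
Moreover,
\begin{equation}\label{eq:swap}
 \bigl\|\E[T\Sigma T']-ee'\,\E[TST']\bigr\|_2\le cn^{-1/2}.
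\end{equation}
\end{lemma}

\begin{proof}
We have
\[
 \Phi-\Phi_i=-u^\top W_iAT_i'u'-u^\top T_iAW_i'u'+u^\top W_iAW_i'u'.
\]
Since $0\preceq W_i\preceq I$, we also have $\|W_iu\|_2^2\le u^\top W_iu\le\theta(u^\top T_ia_i)^2$, and likewise for $W_i'u'$. Together with \eqref{eq:SM}, this bounds each of the three terms by a product $c\,|b^\top a_i|\,|\tilde b^\top a_i|$ with $b,\tilde b$ as in \eqref{eq:moments}. The first bound in \eqref{eq:conc} follows. Let $\E_i$ denote expectation given $a_1,\dots,a_i$. Then $(\E_i-\E_{i-1})\Phi=(\E_i-\E_{i-1})(\Phi-\Phi_i)$, and \ref{I3} gives the second bound.

Taking $\theta'=0$ and averaging over an orthonormal basis, we see that \eqref{eq:conc} also holds for $n^{-1}\tr(\Sigma T)$ and $n^{-1}\tr(\Sigma T_i)$ in place of $\Phi$ and $\Phi_i$. With \eqref{eq:moments}, this yields $\|d_i-e\|_{L^2}\le cn^{-1/2}$, and likewise for $d_i'-e'$. Now, by \eqref{eq:SM},
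\[
 u^\top TST'u'=\sum_{i=1}^n\frac{(u^\top T_ia_i)(a_i^\top T_i'u')}{d_id_i'} .
\]
Each numerator has $L^2$-norm at most $c/n$, and $|(d_id_i')^{-1}-(ee')^{-1}|\le|d_i-e|+|d_i'-e'|$. So replacing all denominators by $ee'$ changes the expectation by $O(n^{-1/2})$. By independence and \eqref{eq:conc}, the $i$th numerator has expectation
\[
 n^{-1}\E[u^\top T_i\Sigma T_i'u']=n^{-1}\E[u^\top T\Sigma T'u']+O(n^{-2}).
\]
Summing over $i$ and taking the supremum over $u,u'$ proves \eqref{eq:swap}.
\end{proof}

\subsection{Proof of parts (b) and (c)}

Fix $\zeta<0$ and take $\theta=-1/\zeta$, so that $r_\zeta(S)=\theta T$. Matrix errors below are measured in operator norm. For $\theta'=0$, we have $T'=I$ and $e'=1$, and \eqref{eq:swap} gives
\[
 I=\E[T]+\theta\,\E[TS]=\E[T](I+\theta\Sigma/e)+o(1).
\]
Thus $\E[T]=(I+\theta\Sigma/e)^{-1}+o(1)$. Inserting this into the definition of $e$ shows that every limit point $e_*$ of the bounded sequence $e$ solves
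\[
 1=\frac1{e_*}+\gamma\int\frac{\theta x}{e_*+\theta x}\,dH(x).
\]
The right-hand side is strictly decreasing in $e_*>0$. Dividing \eqref{eq:MP} by $\omega(\zeta)$ shows that $\omega(\zeta)/\zeta>0$ is a solution. Consequently,
\begin{equation}\label{eq:one}
 e\longrightarrow\frac{\omega(\zeta)}\zeta=-\frac1{\zeta v(\zeta)},\qquad
 \E[T]=\{I+v(\zeta)\Sigma\}^{-1}+o(1).
\end{equation}

By \eqref{eq:conc} and the Borel--Cantelli lemma, each of $m_{\sfC_n}(\zeta)$, $m_{\sfQ_n}(\zeta)$ and $B_n(r_\zeta,r_\xi)$, for $\xi<0$, differs from its expectation by $o(1)$ almost surely. It therefore suffices to compute the limits of the expectations. By \eqref{eq:one},
\[
 \E\,m_{\sfC_n}(\zeta)=-\frac1\zeta\int\frac{x\,dG_n(x)}{1+xv(\zeta)}+o(1),\qquad
 1+\gamma_n\E\,m_{\sfQ_n}(\zeta)=e,
\]
and these converge to the expressions in \eqref{eq:CQ}. The positive measures $\sfC_n$ and $\sfQ_n$ have mass at most $\Lambda$ and, almost surely, are eventually supported on $[0,M]$. By \ref{F2}, applied to the negative rationals, and the Riesz representation theorem, they converge weakly almost surely to deterministic positive measures on $[0,M]$. The identity theorem extends \eqref{eq:CQ} from the negative rationals to $\Omega$. This proves (b).

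For (c), let $\theta'=-1/\xi$ with $\xi<0$ and $\xi\ne\zeta$. Then $T'-T=(\theta-\theta')TST'$ and $\theta-\theta'=\theta\theta'(\zeta-\xi)$. Hence \eqref{eq:swap} and \eqref{eq:one} give
\begin{align*}
 \E B_n(r_\zeta,r_\xi)
 &=\theta\theta'\,u_n^\top\E[T\Sigma T']u_n
 =\frac{ee'}{\zeta-\xi}\,u_n^\top\E[T'-T]u_n+o(1)\\
 &\longrightarrow\frac1{\zeta\xi\,v(\zeta)v(\xi)(\zeta-\xi)}
 \int\Bigl(\frac1{1+xv(\xi)}-\frac1{1+xv(\zeta)}\Bigr)dG(x)=L(\zeta,\xi).
\end{align*}
This completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{AEK} J.~Alt, L.~Erd\H os and T.~Kr\"uger. The Dyson equation with linear self-energy: spectral bands, edges and cusps. \emph{Doc. Math.} 25:1421--1539, 2020.

\bibitem{BS} Z.~Bai and J.~W. Silverstein. \emph{Spectral Analysis of Large Dimensional Random Matrices}. Second edition, Springer, 2010.

\bibitem{Biane} P.~Biane. On the free convolution with a semi-circular distribution. \emph{Indiana Univ. Math. J.} 46:705--718, 1997.

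\bibitem{BLM} S.~Boucheron, G.~Lugosi and P.~Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.

\bibitem{Burkholder} D.~L. Burkholder. Distribution function inequalities for martingales. \emph{Ann. Probab.} 1:19--42, 1973.

\bibitem{Cheng} C.~Cheng. Dimension-free spectral laws and the risk of spectral filters. arXiv:2611.21254, 2026.

\bibitem{GR} A.~Green and E.~Romanov. The high-dimensional asymptotics of principal component regression. arXiv:2405.11676, 2024.

\bibitem{Latala} R.~Lata\l a. Some estimates of norms of random matrices. \emph{Proc. Amer. Math. Soc.} 133:1273--1282, 2005.

\bibitem{LLC} C.~Louart, Z.~Liao and R.~Couillet. A random matrix approach to neural networks. \emph{Ann. Appl. Probab.} 28:1190--1248, 2018.

\bibitem{OV} S.~O'Rourke and V.~Vu. Universality of local eigenvalue statistics in random matrices with external source. arXiv:1308.1057, 2013.

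\bibitem{SC} J.~W. Silverstein and S.-I. Choi. Analysis of the limiting spectral distribution of large dimensional random matrices. \emph{J. Multivariate Anal.} 54:295--309, 1995.

\bibitem{SD} T.~Stark and N.~D\"ornemann. Quantitative resolvent calculus for sample covariance matrices. arXiv:2610.33087, 2026.

\bibitem{SKD} T.~Stark, G.~K\"ostenberger and N.~D\"ornemann. Beyond weak convergence of signed spectral measures: Eigenvector overlaps and high-dimensional prediction risk. arXiv:2611.14836, 2026.

\end{thebibliography}

\end{document}
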